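# Shifted 0-affine algebras of acyclic quivers: categorification, completeness of the relations, and Hsu's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu constructed a categorical action of a finitely presented "shifted $q=0$ affine algebra" on the derived categories of $n$-step flag varieties in $\mathbb C^N$. We define such an algebra for every acyclic quiver and construct a categorical action of all its loop generators. We prove that the relations are complete. Up to central rescaling parameters, the algebra is the Grothendieck algebra of the 2-category of all equivariant Fourier–Mukai kernels, and the Hecke kernels generate this 2-category. Finally, we settle Hsu's conjecture that his finite and loop presentations agree: it holds if and only if $n\ge3$ or $N\le3$.

## 1. Introduction

### 1.1. Previous results

Hsu [H1, Theorems 1.3 and 5.6] defined the shifted $q=0$ affine algebra of $\mathfrak{sl}_n$ by finitely many generators and relations, and constructed its categorical action on partial flag varieties. He also defined a loop version acting on Grothendieck groups, and conjectured that the two algebras are isomorphic [H1, Conjecture A.4]. The strongest later results that I know are these.

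- Arkhipov and Mazin [AM] proved that a closely related algebra surjects onto the affine 0-Schur algebra, which is the equivariant K-theory of pairs of flags. Their theorem does not describe the kernel.
- Hsu [H2] identified the positive half of their algebra with a K-theoretic Hall algebra and gave a categorical action of that half. He notes that the full algebras have been defined only in type A, and proposes extending them to other Dynkin types. For the Hall algebra half, representations on framed quiver moduli were constructed by Pădurariu [P].
- Jiang and Zong [JZ] obtained the rank-one categorical commutator relation in all loop degrees, for derived Grassmannians of perfect complexes. Related categorical relations appear in [Z, MN].

### 1.2. The geometry

We work over $\mathbb C$. Functors are derived and Grothendieck groups are complexified.

Fix a finite quiver without oriented cycles, with vertex set $I$ and $d_{ij}$ arrows $i\to j$. Fix vector spaces $W_i$ of dimension $w_i$, and put $G=\prod GL(W_i)$ and $R=K_G(\mathrm{pt})$. Let $J$ be the injective representation with socle $W$. Thus $J_i=W_i\oplus\bigoplus_{i\to j}J_j$, with the sum over arrows, and arrows act by projection.

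Let $M_v$ be the scheme of subrepresentations $V\subset J$ of dimension vector $v$. On $M_v$ put
$$A_i=\bigoplus_{j\to i}V_j,\qquad B_i=W_i\oplus\bigoplus_{i\to j}V_j,\qquad Q_i=B_i/V_i,$$
$$K_i=[A_i\to V_i],\qquad P_i=[A_i\to B_i],$$
where the complexes lie in degrees $-1,0$. Write $k_i=k_i(v)$ and $l_i=l_i(v)$ for the ranks of $K_i$ and $Q_i$. The integer $k_i$ may be negative.

A graded subspace of $J$ is a subrepresentation exactly when $V_i\subset B_i$ for all $i$. So $M_v$ is a tower of Grassmann bundles, of dimension $\sum v_il_i$; these are Reineke's framed quiver moduli [R]. It is nonempty exactly on the finite set $\Lambda=\{v: v_i,l_i\ge0\text{ for all }i\}$.

The **flag case** is the quiver $1\to\cdots\to n-1$, with $W_{n-1}=\mathbb C^N$ and all other $W_i$ zero. Then $M_v$ is the variety of flags of type $(k_1,\dots,k_n)$, and $l_i=k_{i+1}$.

Let $\mathscr K$ be the 2-category with objects $v\in\Lambda$ and morphism categories $D^b_G(M_v\times M_{v'})$. We write convolution as composition of functors. The Hecke correspondence
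$$Y=\{V\subset V'\}\subset M_v\times M_{v+\epsilon_i}$$
is the bundle $\mathbb P(Q_i)\to M_v$ of lines $L=V_i'/V_i$. The sheaf $L^r$ on $Y$ defines a kernel $F_{i,r}$ from $M_v$ to $M_{v+\epsilon_i}$, and a kernel $E_{i,r}$ in the opposite direction.

We regard complexes on $M_v$ as kernels on the diagonal, and set
$$\Psi_i^+=\det Q_i[1-l_i],\qquad \Psi_i^-=(\det K_i)^{-1}[1-k_i],$$
$$H^+_{i,m}=\operatorname{Sym}^mP_i,\qquad H^-_{i,m}=\operatorname{Sym}^mP_i^\vee.$$
Negative symmetric powers are zero.

### 1.3. The algebra

The algebra $\mathbf U$ is generated by orthogonal idempotents $1_v$ ($v\in\Lambda$) with sum $1$, elements $e_{i,r},f_{i,r}$ ($r\in\mathbb Z$), elements $\psi_i^\pm$ and their inverses, and elements $h^\pm_{i,m}$ ($m\ge1$). Put $1_v=0$ for $v\notin\Lambda$, and $h^\pm_{i,0}=1$. Set
$$e_i(z)=\sum_r e_{i,r}z^{-r},\qquad f_i(z)=\sum_r f_{i,r}z^{-r},\qquad \delta(z)=\sum_r z^r,$$
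$$\psi_i^+(z)1_v=\psi_i^+\sum_{m\ge0}h^+_{i,m}z^{-l_i-m}1_v,\qquad \psi_i^-(z)1_v=\psi_i^-\sum_{m\ge0}h^-_{i,m}z^{k_i+m}1_v,$$
$$g_{ij}(z,u)=(-u/z)^{\delta_{ij}}(1-z/u)^{d_{ij}}(1-u/z)^{-d_{ji}}.$$
The defining relations are:

- **(R0)** $e_{i,r}1_v=1_{v-\epsilon_i}e_{i,r}$ and $f_{i,r}1_v=1_{v+\epsilon_i}f_{i,r}$. All the $1_v,\psi_i^\pm,h^\pm_{i,m}$ commute.
- **(R1)** $\psi_i^\pm(z)e_j(u)=g_{ij}\,e_j(u)\psi_i^\pm(z)$ and $\psi_i^\pm(z)f_j(u)=g_{ij}^{-1}f_j(u)\psi_i^\pm(z)$, with rational functions expanded in $z^{\mp1}$.
- **(R2)** $[e_i(z),f_j(u)]=\delta_{ij}\,\delta(z/u)\,(\psi_i^+(z)-\psi_i^-(z))$.

We will prove that they imply the following further relations.

- **(R3)** $z\,e_i(z)e_i(u)=-u\,e_i(u)e_i(z)$. If $i\ne j$ and $d_{ji}=0$, then $e_i(z)e_j(u)=(1-z/u)^{d_{ij}}e_j(u)e_i(z)$. The same relations hold for the $f$'s with products reversed.

In the flag case, Hsu's loop algebra [H1, Definition A.1] is defined by (R0)–(R2) and consequences of (R3). It is therefore equal to $\mathbf U$.

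### 1.4. Results

"Filtered" means a finite iterated extension in $\mathscr K$. Put $x_{ij}^+=d_{ij}-\delta_{ij}$ and $x_{ij}^-=d_{ji}-\delta_{ij}$.

**Theorem A (categorical action).** The following hold for every acyclic quiver and all $r,s\in\mathbb Z$.

(a) The right adjoints of $E_{i,r}$ and $F_{i,s}$ are $F_{i,l_i-r}(\Psi_i^+)^{-1}$ and $E_{i,-k_i-s}(\Psi_i^-)^{-1}$. Here $l_i,k_i$ are evaluated on the source of the adjoint.

(b) The $\Psi$'s and $H$'s commute with one another, and $\Psi_i^\pm F_{j,s}\cong F_{j,s+x}\Psi_i^\pm[\mp x]$ for $x=x^\pm_{ij}$. The kernel $H^\pm_{i,m}F_{j,s}$ is filtered with factors
$$\operatorname{Sym}^p(\mathbb C^{d_{ij}}\oplus\mathbb C^{d_{ji}}[\pm1])\otimes F_{j,s\pm p}H^\pm_{i,m-p},\qquad 0\le p\le m.$$

(c) $F_{i,r}F_{i,r+1}=0$, and $F_{i,r}F_{i,s}\cong F_{i,s-1}F_{i,r+1}[1]$ for $r\ge s$.

(d) If $i\ne j$ and $d_{ji}=0$, then $F_{j,s}F_{i,r}$ is filtered with factors $\bigwedge^p\mathbb C^{d_{ij}}\otimes F_{i,r+p}F_{j,s-p}[p]$, for $0\le p\le d_{ij}$.

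(e) $E_{i,r}F_{j,s}\cong F_{j,s}E_{i,r}$ for $i\ne j$.

(f) There are exact triangles with a common first term
$$\mathcal N\to E_{i,r}F_{i,s}\to\mathcal C^+,\qquad \mathcal N\to F_{i,s}E_{i,r}\to\mathcal C^-.$$
Both $\mathcal C^+$ and $\Psi_i^+H^+_{i,r+s-l_i}$ are filtered with factors
$$\Psi_i^+\otimes\operatorname{Sym}^pK_i\otimes\operatorname{Sym}^qQ_i,\qquad p+q=r+s-l_i.$$
Both $\mathcal C^-$ and $\Psi_i^-H^-_{i,-r-s-k_i}$ are filtered with factors
$$\Psi_i^-\otimes\operatorname{Sym}^pK_i^\vee\otimes\operatorname{Sym}^qQ_i^\vee,\qquad p+q=-r-s-k_i.$$

(g) In the flag case with $k_i,l_i\ge1$, the resulting triangles $FE\to EF\to\mathcal C^+$ for $r+s\ge l_i$, and $EF\to FE\to\mathcal C^-$ for $r+s\le-k_i$, never split.

Parts (b)–(d) also hold for the $E$'s with products reversed. The classes of the kernels satisfy (R0)–(R3).

Put $C=R[t_i^{\pm1}:i\in I]$ and $\mathsf M=\bigoplus_vK_G(M_v)\otimes_RC$. The relations are preserved when $e_i$ and $\psi_i^\pm$ are rescaled together. So Theorem A gives a homomorphism $\rho:\mathbf U\to\operatorname{End}_C(\mathsf M)$ with
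$$e_{i,r}\mapsto t_i[E_{i,r}],\quad f_{i,r}\mapsto[F_{i,r}],\quad \psi_i^\pm\mapsto t_i[\Psi_i^\pm],\quad h^\pm_{i,m}\mapsto[H^\pm_{i,m}].$$

**Theorem B (categorification).**

1. The kernels $E_{i,r},F_{i,s}$ and the identities generate $\mathscr K$ under convolution, shifts, cones and direct summands.
2. The map $\rho$ is an isomorphism. Thus (R3) holds in $\mathbf U$, and $\mathbf U\cong\operatorname{Mat}_D(C)$ with $D=\sum_{v\in\Lambda}\prod_i\binom{v_i+l_i}{v_i}$.
3. The convolution algebra $K_0(\mathscr K)=\bigoplus_{v,v'}K_G(M_v\times M_{v'})$ is presented by (R0)–(R2) and the normalizations $\psi_i^-1_0=-1_0$.

In the flag case $D=n^N$, and part 3 is a presentation of the affine 0-Schur algebra.

**Theorem C (Hsu's conjecture).** Let $n,N\ge2$, and let $\mathbf U^{\rm fin}$ be Hsu's finitely presented algebra, recalled in Section 4. The natural map $\iota:\mathbf U^{\rm fin}\to\mathbf U$ is an isomorphism if $n\ge3$ or $N\le3$. If $n=2$ and $N\ge4$, the two algebras are not even abstractly isomorphic.

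**What is new.** To my knowledge, the new results are the full algebra and its categorical action beyond the flag case, the completeness of the relations (new already for Grassmannians), and Theorem C. The surjectivity in Theorem B extends that of [AM].

The rank-one formula A(f) has the same form as the theorem of Jiang and Zong, and I do not claim it as new. I include a short independent proof by local cohomology, a standard tool in variation of GIT [HL]. The use of Clifford operators in Section 3 follows [X, JLZ, JZ]. The better behaviour of finite presentations in higher rank has a precedent for Yangians [GNW].

**Remark.** The filtrations in (f) cannot be replaced by isomorphisms $\mathcal C^\pm\cong\Psi^\pm H^\pm$. On $\mathbb P^1$, with $r+s=2$, the triangle is
$$\mathcal O(-r,-s)\to\mathcal O(s,r)\to\mathcal O_{2\Delta}(s,r).$$
The line bundle $\mathcal O_{2\Delta}(1,-1)$ has no sections, because $\mathcal O(1,-1)$ and $\mathcal O(-1,-3)$ are acyclic. So the cone depends on $(r,s)$ and does not commute with $\Psi^+=\mathcal O(1)$. In particular, the kernel $\mathcal H_1$, which the arXiv version of [H1] defines through this cone, fails condition (8) of Definition 3.1 there. This is why we define the $H$'s by tautological complexes. No result of [H1] is used below.

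## 2. Proof of Theorem A

All constructions are $G$-equivariant. We use two standard facts of derived algebraic geometry. By base change, the convolution of two correspondences is computed on their derived fibre product. A quasi-smooth derived scheme is classical if its classical truncation has the virtual dimension.

We have $\dim M_{v+\epsilon_i}-\dim M_v=l_i(v)-k_i(v)-1$. Hence
$$\dim Y=\dim M_v+l_i(v)-1=\dim M_{v+\epsilon_i}+k_i(v+\epsilon_i)-1.\tag{1}$$

### 2.1. Parts (a)–(e)

**(a)** The relative dualizing complex of $Y\to M_v$ is $L^{l_i}\otimes(\det Q_i)^{-1}[l_i-1]$. Over $M_{v+\epsilon_i}$, the scheme $Y$ is the zero locus of $A_i\to L$ in the bundle of line quotients $V'_i\to L$. This section is regular by (1). So the second relative dualizing complex is $L^{-k_i}\otimes\det K_i[k_i-1]$, with $K_i$ taken on $M_{v+\epsilon_i}$. Grothendieck duality gives (a).

**(b)** Work on the correspondence $V\subset V'$ at the vertex $j$, with primes denoting objects attached to $V'$. Then
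$$\det Q_i'=\det Q_i\otimes L^{x^+_{ij}},\qquad l_i'=l_i+x^+_{ij},$$
$$\det K_i'=\det K_i\otimes L^{-x^-_{ij}},\qquad k_i'=k_i-x^-_{ij}.$$
There is also an exact sequence of complexes
$$0\to P_i\to P_i'\to L\otimes(\mathbb C^{d_{ij}}\oplus\mathbb C^{d_{ji}}[1])\to0.$$
Apply the usual filtration of symmetric powers to this sequence and to its dual. The projection formula then gives (b).

**(c)** The kernel $F_{i,r}F_{i,s}$ is the pushforward of $L_1^sL_2^r$ from the space of chains $V\subset V'\subset V''$, where $L_1=V'_i/V_i$ and $L_2=V''_i/V'_i$. Forgetting $V'$ is the $\mathbb P^1$-bundle of $U=V''_i/V_i$. Along this bundle, $L_1^{r+1}L_2^r$ pushes forward to zero. For $r\ge s$, the bundle $L_1^sL_2^r$ pushes forward to $(\det U)^s\otimes\operatorname{Sym}^{r-s}U$, and $L_1^{r+1}L_2^{s-1}$ pushes forward to the same bundle shifted by $[-1]$.

**(d)** The space computing $F_iF_j$ is $\mathbb P(Q_i')\to\mathbb P(Q_j)\to M_v$, where $Q_i'/Q_i=L_j^{\oplus d_{ij}}$. Since $d_{ji}=0$, the space computing $F_jF_i$ is $\mathbb P(Q_i)\times_{M_v}\mathbb P(Q_j)$. It is cut out of the first space by the regular section $L_i\to L_j^{\oplus d_{ij}}$. Tensor its Koszul resolution with $L_i^rL_j^s$ and push forward.

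**(e)** Both fibre products have the same classical truncation. It is the scheme of pairs $(V^1,V^2)$ with $V_i^2\subset V_i^1$ and $V_j^1\subset V_j^2$ of codimension one, and with equality at all other vertices. The intermediate representation is $V^1\cap V^2$ in one case and $V^1+V^2$ in the other.

By (1), both have virtual dimension $\dim M_v+k_i+l_j-d_{ji}-2$. The space for $F_jE_i$ is a fibre product of projective bundles over $M_{v-\epsilon_i}$, so it is empty or smooth of that dimension. Hence both spaces are classical and they coincide. The line bundles agree as well.

Transposing kernels gives the versions of (b)–(d) for the $E$'s.

### 2.2. Part (f)

For families $X,X'$ of representations, write
$$\operatorname{RHom}(X,X')=\Big[\bigoplus_j\mathcal Hom(X_j,X'_j)\to\bigoplus_{j\to j'}\mathcal Hom(X_j,X'_{j'})\Big],$$
in degrees $0,1$.

**Lemma 1.** On $M_v\times M_{v'}$, the complex $\operatorname{RHom}(V,J/V')$ is quasi-isomorphic to a vector bundle of rank $\sum_jv_jl_j(v')$. Its section $V\to J\to J/V'$ has zero scheme $\{V\subset V'\}$. This section is regular if $v'=v$ or $v'=v+\epsilon_i$.

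*Proof.* Path algebras are hereditary, so $J/V'$ is fibrewise injective and the differential is surjective. The rank is the Euler form. For $v'=v$ it equals $\dim M_v$. For $v'=v+\epsilon_i$ it equals $\dim M_{v'}-l_i(v)+1$, which is the codimension of $Y$ by (1). ∎

Fix $i$ and $v$. Put $M=M_v$, $k=k_i$, $l=l_i$ and $m=r+s$. On $M\times M$, let $V^1$ be the source and $V^2$ the target representation. Put
$$K=K_i(V^1),\qquad Q=Q_i(V^2),\qquad T=\operatorname{RHom}(V^1,J/V^2),$$
and let $\phi$ be the section of $T$ from Lemma 1.

Let $S_i$ be the simple representation at $i$. Then $\operatorname{RHom}(V^1,S_i)=K^\vee$, and $S_i\otimes Q$ is the part at $i$ of the socle of $J/V^2$. This gives a composition map $K^\vee\otimes Q\to T$.

Let $\mathfrak W$ be the derived stack over $M\times M$ of triples $(L,a,b)$, where $L$ is a line, $a\in K^\vee\otimes L$ and $b\in Q\otimes L^{-1}$. Explicitly, it is the relative spectrum over $M\times M\times B\mathbb G_m$ of
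$$\operatorname{Sym}(K\otimes L^{-1})\otimes\operatorname{Sym}(Q^\vee\otimes L).$$
Composition defines $\mu:\mathfrak W\to\operatorname{Tot}T$, $(L,a,b)\mapsto ba$. Let $\mathfrak X$ be the derived pullback of $\mu$ along $\phi$. It is quasi-smooth of virtual dimension $\dim M+k+l-1$.

Let $Z^\pm$ be the derived fibre product of two Hecke correspondences over $M_{v\pm\epsilon_i}$. Thus $Z^+$ computes $EF$ and $Z^-$ computes $FE$.

*The open substack $\{a\ne0\}\subset\mathfrak X$ is $Z^-$.* On classical points, a surjection $a:V^1\to S_i\otimes L$ is determined by its kernel $V''$. A map $b$ with $ba=\phi$ exists exactly when $V''\subset V^2$, and is then unique. So the classical truncation is $Z^-$. By (1), this is empty or smooth of dimension $\dim M+k+l-1$, which proves the claim.

*The open substack $\{b\ne0\}\subset\mathfrak X$ is $Z^+$.* A nonzero $b$ is a point $(V^2\subset V')\in Y$, with $V'/V^2=S_i\otimes L$. Over $M\times Y$, our substack is the space of lifts of $\phi$ along the first arrow of the triangle
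$$\operatorname{RHom}(V^1,V'/V^2)\to\operatorname{RHom}(V^1,J/V^2)\to\operatorname{RHom}(V^1,J/V').$$
It is therefore the derived zero locus of the image of $\phi$ in the third term. By Lemma 1, this is the derived pullback of $Y\subset M\times M_{v+\epsilon_i}$ to $M\times Y$, which is $Z^+$.

Put $\mathcal D=\det V_i^2\otimes(\det V_i^1)^{-1}$. On each of $Z^\pm$, the tautological line of $E$ is $L$ and that of $F$ is $L\otimes\mathcal D$. So both convolutions are pushforwards of $L^m\otimes\mathcal D^s$.

On $\mathfrak W$, take the local cohomology triangles of $L^m$ for the closed subsets $\{b=0\}$ and $\{a=0\}$, and apply $\mathcal D^s\otimes\phi^*\mu_*$. By base change we obtain the triangles in (f), with $\mathcal N=\mathcal D^s\otimes\phi^*\mu_*L^m$ and
$$\mathcal C^+=\mathcal D^s\otimes\phi^*\mu_*R\Gamma_{b=0}(L^m)[1],\qquad \mathcal C^-=\mathcal D^s\otimes\phi^*\mu_*R\Gamma_{a=0}(L^m)[1].$$

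For a vector bundle $\mathcal E$ of rank $e$, the local cohomology of $\operatorname{Sym}\mathcal E$ along the zero section is $\operatorname{Sym}(\mathcal E^\vee)\otimes(\det\mathcal E)^{-1}[-e]$. The same formula holds for a complex of bundles in degrees $-1,0$. Indeed, $\operatorname{Sym}\mathcal E$ is then a Koszul complex over $\operatorname{Sym}\mathcal E^0$, and Koszul complexes are self-dual.

Apply this to $Q^\vee\otimes L$ and to $K\otimes L^{-1}$, and take the part of degree zero in $L$. As complexes on $M\times M$, we get
$$\mu_*R\Gamma_{b=0}(L^m)=\bigoplus_{p+q=m-l}\operatorname{Sym}^pK\otimes\operatorname{Sym}^qQ\otimes\det Q\,[-l],$$
$$\mu_*R\Gamma_{a=0}(L^m)=\bigoplus_{p+q=-m-k}\operatorname{Sym}^pK^\vee\otimes\operatorname{Sym}^qQ^\vee\otimes(\det K)^{-1}[-k].$$

The map $\mu$ is equivariant for scaling $b$ and the fibres of $T$. So these finite sums are graded dg modules over $\operatorname{Sym}T^\vee$, and the displayed summands are their homogeneous parts. Truncating the grading filters each module by its summands, placed on the zero section of $T$.

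By Lemma 1, $\phi^*0_*=\Delta_*\Delta^*$. Also $\mathcal D$ is trivial on the diagonal. This gives the stated filtrations of $\mathcal C^\pm$, and shows that $\mathcal C^\pm$ and $\mathcal N$ are bounded and coherent. The filtrations of $\Psi^\pm H^\pm$ come from $0\to K_i\to P_i\to Q_i\to0$.

### 2.3. Part (g) and the Grothendieck group

Suppose $m\ge l$ in the flag case, with $k,l\ge1$. Then $Z^+$ is smooth. The preimage of $\Delta$ in $Z^+$ is $Y=\mathbb P(Q)$, of codimension $k$ and with normal bundle $K^\vee\otimes L$. So the local cohomology of $EF$ along $\Delta$ has an exhaustive filtration with factors
$$\operatorname{Sym}^jK^\vee\otimes(\det K)^{-1}\otimes\pi_*L^{m+j+k}[-k],\qquad j\ge0,$$
where $\pi:\mathbb P(Q)\to M$. These all lie in degree $k+l-1$. But $\mathcal C^+$ is a nonzero sheaf supported on $\Delta$ and placed in degree $l-1$. So it is not a summand of $EF$. For $m\le-k$, the same argument applies on $Z^-$ with $k$ and $l$ exchanged.

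Finally, (c) and (d) give (R3) in K-theory, while (e) and (f) give (R2). Part (b) gives (R0) and (R1), because
$$g_{ij}^{-1}=(-u/z)^{x^\pm_{ij}}\big(1-(u/z)^{\pm1}\big)^{d_{ji}-d_{ij}}.\tag{2}$$
This proves Theorem A. ∎

## 3. Proof of Theorem B

### 3.1. Generation

We use Kapranov's theorem [K] in its standard relative and equivariant form. For a Grassmann bundle $\operatorname{Gr}(a,B)\to X$ with tautological subbundle $V$, the derived category has a semiorthogonal decomposition into the copies $\mathbb S_\lambda V\otimes D^b_G(X)$. Here $\lambda$ has at most $a$ rows and at most $\operatorname{rk}B-a$ columns.

Iterate this, and write $\mathbb S_\lambda=\bigotimes_i\mathbb S_{\lambda^i}V_i$. Then $K_G(M_v)$ is free over $R$ on the $\mathbb S_\lambda$, with unitriangular Euler form. Moreover, $D^b_G(M_v\times M_{v'})$ has a semiorthogonal decomposition into the copies $(\mathbb S_\lambda\boxtimes\mathbb S_{\lambda'})\otimes D^b_G(\mathrm{pt})$. It follows that
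$$K_0(\mathscr K)\cong\operatorname{End}_R\Big(\bigoplus_vK_G(M_v)\Big)\cong\operatorname{Mat}_D(R).\tag{3}$$

Start from the point $M_0$ and fill the vertices one at a time, filling $j$ before $i$ whenever there is an arrow $i\to j$. By Borel–Weil, the word $F_{i,\lambda^i_1}\cdots F_{i,\lambda^i_{v_i}}$ is pullback to $\operatorname{Gr}(v_i,B_i)$ followed by tensoring with $\mathbb S_{\lambda^i}V_i$. So each $\mathbb S_\lambda$, viewed as a kernel out of $M_0$, is a word in the $F$'s. Viewed as a kernel into $M_0$, it is a word in the $E$'s. Convolution through $M_0$ is the external product.

It remains to generate $D^b_G(\mathrm{pt})$. On $M_0$ we have $E_{i,r}F_{i,s}=R\Gamma(\mathbb P(W_i),\mathcal O(-r-s))$. For $w_i>0$ this yields $W_i^\vee$ and a shift of $\det W_i$. Every irreducible representation of $G$ is a summand of a tensor product of these. This proves part 1.

### 3.2. A vanishing lemma

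The following lemma is used for both $\mathbf U$ and $\mathbf U^{\rm fin}$. Fix $i$, and note that $\nu=k_i+l_i$ is constant along $v+\mathbb Z\epsilon_i$.

Let $\mathsf A$ be an algebra with idempotents $1_v$, elements $e_r=e_{i,r}$ and $f_s=f_{i,s}$, and an invertible element $\psi=\psi_i^+$, all with weights as in (R0). Assume
$$\psi e_r=-e_{r+1}\psi,\qquad \psi f_s=-f_{s-1}\psi.$$
On weights with $\nu\ge1$, assume that $[e_r,f_s]1_v$ equals $\psi1_v$ for $r+s=l_i$ and vanishes for $-k_i<r+s<l_i$. These assumptions hold in $\mathbf U$.

Define
$$p_a=\psi^{-1}e_{-a},\qquad q_b1_v=f_{b+l_i(v)}1_v,\qquad c_{ab}=p_aq_b+q_bp_a.$$
Since $f_{s+1}\psi^{-1}=-\psi^{-1}f_s$, we have
$$c_{ab}1_v=\psi^{-1}[e_{-a},f_{b+l_i(v)}]1_v.\tag{4}$$
So on weights with $\nu\ge1$ we have $c_{aa}=1$, and $c_{ab}=0$ for $0<a-b<\nu$.

**Lemma 2.** Suppose $k_i(v)\ge1$, and put $l=l_i(v)$. Then for every $a$,
$$1_v\in\sum_{j=0}^l\mathsf A\,p_{a+j}1_v.$$
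In particular, an element of $1_v\mathsf A$ is zero if it is killed on the left by $l+1$ consecutive $p$'s.

*Proof.* Let $y_0$ be the class of $1_v$ modulo this left ideal, and put $y_{j+1}=q_{a+j}y_j$. Let $0\le j\le l$. Since $j<\nu$, the element $p_{a+j}$ anticommutes with $q_a,\dots,q_{a+j-1}$ on the weights involved. Hence $p_{a+j}y_j=0$, and so $p_{a+j}y_{j+1}=y_j$. But $y_{l+1}=0$, because $v+(l+1)\epsilon_i\notin\Lambda$. Descending on $j$ gives $y_0=0$. ∎

### 3.3. Completeness of the relations

**Step 1: $\mathbf U1_0\mathbf U=\mathbf U$.** Let $v\ne0$. Since the quiver is acyclic, there is a vertex $i$ with $v_i>0$ and with $v_j=0$ for all arrows $j\to i$. Then $k_i(v)\ge1$, so Lemma 2 gives $1_v\in\mathbf U1_{v-\epsilon_i}\mathbf U$. Induct on $\sum v_i$.

**Step 2: $\rho$ maps $1_0\mathbf U1_0$ isomorphically onto $C$.** Let $\mathbf U^0$ be the commutative subalgebra generated by the idempotents, the $h$'s, the $\psi$'s and their inverses. By (R1) and (R2), the span of the subspaces $f\cdots f\,\mathbf U^01_0$ is a left ideal. Since $1_0f_{i,s}=0$, we get $1_0\mathbf U1_0=\mathbf U^01_0$. We now work in this commutative ring and fix $i$. At $v=0$ we have $k_i=0$ and $l_i=w_i$.

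If $w_i=0$, then $e_i$ and $f_i$ kill $1_0$. So (R2) gives $\psi_i^-=\psi_i^+$, and $h^\pm_{i,m}=0$ for $m\ge1$.

Suppose $w=w_i\ge1$. By (4), the element $c_m=p_aq_{a+m}1_0$ is independent of $a$. It vanishes for $-w<m<0$, and
$$c_m=h^+_{i,m},\qquad c_{-w-m}=-(\psi_i^+)^{-1}\psi_i^-h^-_{i,m}\qquad(m\ge0).$$
Set $\alpha_0=1$, and define $\alpha_1,\dots,\alpha_w$ recursively by requiring
$$\sum_{j=0}^wc_{m-j}\alpha_j=0\tag{5}$$
for $1\le m\le w$.

The element $\sum_jq_{-j}\alpha_j1_0$ lies in $1_{\epsilon_i}\mathbf U$ and is killed by $p_{-w},\dots,p_{-1}$. Since $k_i(\epsilon_i)=1$ and $l_i(\epsilon_i)=w-1$, it vanishes by Lemma 2. Applying an arbitrary $p_{-m}$ shows that (5) holds for every $m\in\mathbb Z$.

Taking $m=0$ gives $c_{-w}\alpha_w=-1$, so $\alpha_w$ is invertible. The recurrence (5) can thus be solved in both directions. Every $c_m$ is therefore a polynomial in $\alpha_1,\dots,\alpha_{w-1},\alpha_w^{\pm1}$. Also $\psi_i^-=\psi_i^+\alpha_w^{-1}$.

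Restoring the index $i$, we obtain a surjection from an abstract partially localized polynomial ring,
$$\bigotimes_i\mathbb C[(\psi_i^+)^{\pm1},\alpha_{i,1},\dots,\alpha_{i,w_i-1},\alpha_{i,w_i}^{\pm1}]\twoheadrightarrow1_0\mathbf U1_0,$$
with no $\alpha$'s at vertices where $w_i=0$. On $M_0$ we have $P_i=W_i$. So the composite with $\rho$ sends
$$\psi_i^+\mapsto(-1)^{w_i-1}t_i[\det W_i],\qquad \alpha_{i,j}\mapsto(-1)^j[\textstyle\bigwedge^jW_i].$$
This composite is an isomorphism onto $C$, which proves Step 2.

**Step 3.** By Step 1 and Morita theory,
$$\mathbf U\cong\operatorname{End}_{1_0\mathbf U1_0}(\mathbf U1_0),\qquad \mathsf M\cong\mathbf U1_0\otimes_{1_0\mathbf U1_0}1_0\mathsf M.$$
Here $1_0\mathsf M=C$, so Step 2 identifies $\mathsf M$ with $\mathbf U1_0$ as a $(\mathbf U,C)$-bimodule. Hence $\rho$ is an isomorphism, which proves part 2.

Finally, $\rho(\psi_i^-1_0)=-t_i1_0$. So the elements $(\psi_i^-+1)1_0$ generate the same ideal of $\operatorname{Mat}_D(C)$ as the scalars $t_i-1$. Part 3 follows from (3). ∎

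## 4. Proof of Theorem C

We are now in the flag case. Hsu's algebra $\mathbf U^{\rm fin}$ [H1, Definition 2.6] is generated by the $1_v$, the $\psi_i^\pm$ and their inverses, the $h^\pm_{i,1}$, and
$$e_{i,r}1_v\quad(-k_i-1\le r\le0),\qquad f_{i,s}1_v\quad(0\le s\le l_i+1).$$
The following relations are imposed whenever their terms are defined.

- Relations (R0), and the coefficients of (R3).
- **(F1)** $\psi_i^\pm e_{j,r}=(-1)^xe_{j,r-x}\psi_i^\pm$ and $\psi_i^\pm f_{j,s}=(-1)^xf_{j,s+x}\psi_i^\pm$, where $x=x^\pm_{ij}$.
- **(F2)** $[h^\pm_{i,1},e_{j,r}]=(d_{ji}-d_{ij})e_{j,r\pm1}$ and $[h^\pm_{i,1},f_{j,s}]=(d_{ij}-d_{ji})f_{j,s\pm1}$.
- **(F3)** The formula for $[e_{i,r},f_{j,s}]1_v$ given by (R2), when $i\ne j$ or $-k_i-1\le r+s\le l_i+1$.

When $k_i=l_i=r+s=0$, two cases of Hsu's relation (U09) overlap. We read its right side as $\psi_i^+-\psi_i^-$, as in his loop presentation. Imposing the two cases separately would force $1_v=0$.

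By (2), relations (F1) and (F2) are the two leading coefficients of (R1). So $\iota:\mathbf U^{\rm fin}\to\mathbf U$ is well defined.

### 4.1. Extending the indices

Define $e_{i,r},f_{i,s}\in\mathbf U^{\rm fin}$ for all $r,s$ by conjugating $e_{i,0},f_{i,0}$ with powers of $\psi_i^+$, as dictated by (F1).

The elements $e_{j,0},e_{j,-1},f_{j,0},f_{j,1}$ are generators on every weight. So each relation (F1) has an instance on every weight, and conjugation by $\psi_j^+$ proves it for all indices. For $i<j$, conjugation by $\psi_i^-$ and by $\psi_j^+$ shifts the indices at $i$ and at $j$ independently. Hence (R2) and (R3) hold for all indices when $i\ne j$.

Conjugation also gives (F3) for all $r,s$ whose sum lies in the stated range. In particular, Lemma 2 applies to $\mathbf U^{\rm fin}$.

At each vertex, (R3) includes $e_0e_{-1}=0$, $f_0f_1=0$ and $f_0f_2=-f_1f_1$. The last relation is available when $l_i\ge1$, and both its sides vanish otherwise. Conjugating gives
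$$p_a^2=q_b^2=0,\qquad q_bq_{b+1}+q_{b+1}q_b=0.$$
Taking commutators of these relations with $p$'s and $q$'s gives
$$[c_{ab},p_a]=[c_{ab},q_b]=0,\qquad [c_{ab},q_{b+1}]+[c_{a,b+1},q_b]=0.\tag{6}$$

**Lemma 3.** The map $\iota$ is an isomorphism if the following holds in $\mathbf U^{\rm fin}$ for every $i$:

$(*)$ The commutator $[e_{i,r},f_{i,s}]$ depends only on $r+s$.

*Proof.* Write $[e_i(z),f_i(u)]=\delta(z/u)\kappa_i(z)$. By (F3), there are unique elements $h^\pm_{i,m}\in\mathbf U^{\rm fin}$, extending the given $h^\pm_{i,1}$, such that $\kappa_i(z)=\psi_i^+(z)-\psi_i^-(z)$. Then (R2) holds. We check (R1) and (R0). This will give a surjection $\pi:\mathbf U\to\mathbf U^{\rm fin}$ with $\iota\pi=\mathrm{id}$, which proves the lemma.

*(R1) for $j=i$.* By $(*)$ and (F1), the coefficients of $\kappa_i$ commute with all the $\psi_j^\pm$. By (4), $c_{ab}$ depends only on $b-a$. So by (6) it commutes with every $p$ and $q$, and hence with $e_i$ and $f_i$. The element $(\psi_i^+)^{-1}\psi_i^-$ also commutes with $e_i$ and $f_i$. Therefore all the $h^\pm_{i,m}$ do. Together with (F1), this is (R1) for $j=i$.

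*(R1) for $j\ne i$.* Put
$$D^\pm=\Big((1-u/z)^{d_{ji}}\psi_i^\pm(z)e_j(u)-(1-z/u)^{d_{ij}}e_j(u)\psi_i^\pm(z)\Big)1_v.$$
We may assume $v,v-\epsilon_j\in\Lambda$. Relation (R3) and $[e_j,f_i]=0$ give $D^+=D^-$.

The highest possible exponent of $z$ in $D^+$ is $-l_i(v-\epsilon_j)\le0$. The lowest possible exponent in $D^-$ is $k_i(v)\ge0$. Both extreme coefficients vanish by (F1). So $D^+$ contains only negative powers of $z$ and $D^-$ only positive powers, and both must vanish. Reversing products gives the argument for $f_j$.

*(R0).* By (R1), moving $\psi_i^\pm(z)$ past $[e_j(u),f_j(u')]=\delta(u/u')\kappa_j(u)$ produces the factor $g_{ij}(z,u)/g_{ij}(z,u')$. This factor is $1$ at $u=u'$. So $\psi_i^\pm(z)$ commutes with $\kappa_j(u)$, and all the $\psi$'s and $h$'s commute. ∎

### 4.2. The case $n\ge3$

The defining relations admit the involution that reverses $(k_1,\dots,k_n)$ and exchanges
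$$e_{i,r}\leftrightarrow f_{n-i,-r},\qquad \psi_i^\pm\leftrightarrow\psi_{n-i}^\mp,\qquad h^\pm_{i,1}\leftrightarrow h^\mp_{n-i,1}.$$
It exchanges the vertices $1$ and $n-1$. So it suffices to prove $(*)$ for $i\le n-2$. We prove it on each $1_v$ by induction on $\nu=k_i+k_{i+1}$. For $\nu=0$, all the commutators vanish.

**Suppose $k_{i+1}\ge1$.** Put $\Gamma_{rs}=[e_{i,r+1},f_{i,s}]-[e_{i,r},f_{i,s+1}]$. By (R3) and $[e_{i+1},f_i]=0$,
$$\Gamma_{rs}e_{i+1,t}=e_{i+1,t}\Gamma_{rs}-e_{i+1,t-1}\Gamma_{r+1,s}.$$
Since $e_{i+1}$ lowers $\nu$, the left side kills $1_v$ by induction. So for fixed $s$, the element $e_{i+1,t}\Gamma_{rs}1_v$ depends only on $r+t$. It vanishes when $r+s+1=l_i$, by (F3). Hence it vanishes for all $r,t$. Lemma 2 at the vertex $i+1$ now gives $\Gamma_{rs}1_v=0$.

**Suppose $k_{i+1}=0$ and $k_i\ge1$.** The weight $v'=v-\epsilon_i$ has the same $\nu$, so $(*)$ holds on $1_{v'}$ by the previous case. Together with (6), this gives
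$$q_{b+1}c_{ab}1_{v'}=c_{a+1,b+1}q_{b+1}1_{v'},\qquad q_bc_{a,b+1}1_{v'}=c_{a-1,b}q_b1_{v'}.$$
Put $\gamma_{ab}=c_{a+1,b+1}-c_{ab}$. The last identity of (6) becomes
$$\gamma_{ab}\,q_{b+1}1_{v'}=\gamma_{a-1,b}\,q_b1_{v'}.$$
Since $l_i(v)=0$, we have $q_bp_b1_v=c_{bb}1_v=1_v$ for every $b$. Multiplying on the right by $p_{b+1}$ or by $p_b$ shows that $\gamma_{ab}1_v=0$ if and only if $\gamma_{a-1,b}1_v=0$. As $\gamma_{bb}1_v=0$, all the $\gamma_{ab}1_v$ vanish. By (4), this is $(*)$ on $1_v$.

### 4.3. The case $n=2$, $N\in\{2,3\}$

We drop the vertex index. By (4) and (F1)–(F3), for $-N-1\le m\le1$ the element $c_m=c_{a,a+m}$ is central and independent of $a$. Explicitly,
$$c_1=h_1^+,\qquad c_0=1,\qquad c_{-N}=-(\psi^+)^{-1}\psi^-,\qquad c_{-N-1}=c_{-N}h_1^-,$$
and $c_m=0$ for $-N<m<0$.

Put $\alpha_0=1$, $\alpha_1=-c_1$ and $\alpha_N=-c_{-N}^{-1}$. If $N=3$, also put $\alpha_2=-\alpha_3h_1^-$. Then $\sum_j\alpha_jc_{m-j}=0$ for $2-N\le m\le1$. So $y_b=\sum_j\alpha_jq_{b-j}$ anticommutes with $N$ consecutive $p$'s.

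We show $y_b1_v=0$ by induction on $v$. For these $N$ elements $p_a$, we have $p_ay_b1_v=-y_b1_{v-1}p_a=0$. So Lemma 2 at the weight $v+1$ gives $y_b1_v=0$.

Thus $y_b=0$, and hence $\sum_j\alpha_jc_{a,b-j}=0$ for all $a,b$. This recurrence has invertible extreme coefficients. It therefore determines every $c_{a,a+m}$ from the values with $-N<m\le0$, which do not depend on $a$. So $(*)$ holds.

### 4.4. The case $n=2$, $N\ge4$

We build a representation from a linear recurrence with nonconstant coefficients. Let $S=\mathbb C[x_b:b\in\mathbb Z]$. Let $\mathsf P$ be the $S$-module with generators $\xi_b$ ($b\in\mathbb Z$) and relations
$$\xi_b=x_b\xi_{b-2}+\xi_{b-N}.$$
Any $N$ consecutive generators form a basis. Define $\lambda_a\in\operatorname{Hom}_S(\mathsf P,S)$ by $\lambda_a(\xi_a)=1$ and $\lambda_a(\xi_b)=0$ for $a-N<b<a$. Since $N\ge4$, the recurrence gives
$$\lambda_a(\xi_{a+1})=0,\qquad \lambda_a(\xi_{a-N})=1,\qquad \lambda_a(\xi_{a-N-1})=0,\qquad \lambda_a(\xi_{a+2})=x_{a+2}.\tag{7}$$

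On $\bigwedge_S\mathsf P$, let $1_v$ be the projection onto $\bigwedge^v\mathsf P$. Let $q_b$ be exterior multiplication by $\xi_b$, and let $p_a$ be contraction with $\lambda_a$. Let $\tau$ be the $\mathbb C$-algebra automorphism with $x_b\mapsto x_{b-1}$ and $\xi_b\mapsto\xi_{b-1}$. Define
$$\psi^+1_v=(-1)^v\tau1_v,\qquad \psi^-=-\psi^+,\qquad h_1^\pm=0,$$
$$e_r=\psi^+p_{-r},\qquad f_s1_v=q_{s-N+v}1_v.$$

Relations (R0) and (F2) are immediate. Conjugation by $\psi^+$ sends $p_a$ to $-p_{a-1}$ and $q_b$ to $-q_{b-1}$, which gives (F1). Relation (R3) then says that the $p$'s anticommute and the $q$'s anticommute, and they do. Finally, $c_{ab}=\lambda_a(\xi_b)$, so (F3) follows from (4), the definition of $\lambda_a$, and the first three identities of (7).

We thus have a representation of $\mathbf U^{\rm fin}$ in which $c_{a,a+2}$ acts by $x_{a+2}$. Its image contains a polynomial ring in infinitely many variables, so $\mathbf U^{\rm fin}$ has infinite Gelfand–Kirillov dimension. By Theorem B, $\mathbf U$ has Gelfand–Kirillov dimension $N+1$. The two algebras are not isomorphic. This completes the proof of Theorem C. ∎
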